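\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ee}{{\bf e}}
\newcommand{\nn}{{\bf n}}
\newcommand{\II}{{\rm II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{Completing the square and the vertex curve of smooth surfaces in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Giblin, Reeve and Uribe-Vargas on the local structure of the vertex curve of a surface: near a hyperbolic cusp of Gauss it consists of two smooth branches, which are tangent to the parabolic curve and osculate each other. After completing the square in the height function, 5-point contact with a circle in the tangent plane is expressed by three quadratic equations, and every step can be checked by hand. The same equations give the smoothness of the curve in the hyperbolic region, the seven configurations and twelve types at a cusp of Gauss, and the behaviour at a Morse transition of the parabolic curve.
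\end{abstract}

\noindent
MR Classification: 53A05, 57R45, 58K05

\section{Introduction}

The contact of a surface $M\subset\RR^3$ with circles has been studied by Montaldi~\cite{Montaldi} and Bruce~\cite{Bruce}, among others. Circles lying in a tangent plane are connected with the work of Diatta and Giblin~\cite{DG} on sections of $M$ by planes parallel to $T_pM$. They showed that the pattern of vertices on these sections changes when a branch of $M\cap T_pM$ itself has a vertex at $p$. The locus of such points was then investigated by Giblin, Reeve and Uribe-Vargas~\cite{GRU}, building on the projective theory of cusps of Gauss in~\cite{Uribe}.

\medskip\noindent
\textbf{\small Vertex curve.}
Throughout, straight lines count as circles. Let $W$ be the set of points $p\in M$ at which some circle in $T_pM$ has at least 5-point contact with $M$. The \emph{vertex curve}, or \emph{V-curve}, is the closure of the set of hyperbolic points of $W$.
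\medskip

The central result of~\cite{GRU} describes this curve locally. \emph{On a generic surface its left and right branches are smooth in the hyperbolic region, and it reaches the parabolic curve exactly at the hyperbolic cusps of Gauss. There it consists of two smooth curves tangent to the parabolic curve, having at least 3-point contact with each other. This contact is exactly 3-point unless one explicit invariant vanishes.}

The proof in~\cite{GRU} writes the contact function in a moving orthonormal frame and obtains three equations in four unknowns. It then computes minors of their Jacobian matrix, and solves the equations in power series to third order along each branch. We use the same contact function, but first complete the square in the height function. The equations become
\[
u^2=L_2,\qquad 2uw=L_3,\qquad w^2+2uv=L_4,
\]
where $u,w$ are coordinates on the set of circles and the $L_j$ are Taylor coefficients of one function. The two branches come from the two roots $w$ of the last equation. Their order of contact is read from the identity $4L_2L_4-L_3^2=8u^3v$, so neither branch has to be expanded to third order.

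The tools are classical. Completing the square is the one-variable case of the splitting lemma, and the function left over is a partial Legendre transform, familiar as a generating function in the theory of Legendre singularities (see~\cite{AGV}). The contribution of this article is their application to the V-curve. No result of~\cite{GRU} is assumed.

In \S\ref{s:contact} we derive the three equations and solve them near a parabolic point. The structure theorem is proved in \S\ref{s:hyp} for hyperbolic points (Proposition~\ref{prop:smooth}) and in \S\ref{s:cog} for parabolic points (Theorem~\ref{thm:main}). In \S\ref{s:inter} we deduce the two classification theorems of~\cite{GRU}, with a correction to the rule for maxima and minima. In \S\ref{s:morse} we recover the theorem on Morse transitions and extend it to the neighbouring surfaces of the family. Statements of~\cite{GRU} are numbered as in its arXiv version.

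\section{The contact function}\label{s:contact}

Near a point where the second fundamental form $\II$ is nonzero, a rigid motion presents $M$ as a graph $z=f(x,y)$ through the origin $O$ with $f_{yy}>0$. We work near $O$.

\subsection{Completing the square}

Put $q=f_y$. Then $(x,q)$ are local coordinates on $M$; write $y=Y(x,q)$ and define
\[
L(x,q)=qY-f(x,Y),\qquad L_j=\frac1{j!}\,\frac{\partial^jL}{\partial x^j}.
\]
Differentiation gives
\begin{equation}\label{eq:L}
L_q=Y,\qquad L_1=-f_x,\qquad Y_x=-\frac{f_{xy}}{f_{yy}},\qquad
L_2=\frac{f_{xy}^2-f_{xx}f_{yy}}{2f_{yy}}.
\end{equation}
Thus $L_2$ is the Gauss curvature $K$ times a negative function. The hyperbolic region is $L_2>0$ and the parabolic set $P$ is $L_2=0$.

For fixed $x$ and $q$, the function $y\mapsto f(x,y)-qy$ has a critical point at $Y$, with value $-L$. By Taylor's formula, with $x,y,q$ now independent variables,
\begin{equation}\label{eq:square}
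f(x,y)-qy=R(x,y,q)^2-L(x,q),\qquad R=(y-Y)\,U,
\end{equation}
where $U$ is the smooth positive square root of $\int_0^1(1-\theta)f_{yy}(x,Y+\theta(y-Y))\,d\theta$.

Let $p\in M$ have coordinates $(x,q)$, and put $y=Y(x,q)$. Over a point $(x+t,\tilde y)$ the plane $T_pM$ is at height $q\tilde y-L-L_1t$. By \eqref{eq:square}, the vertical height of $M$ above $T_pM$ is
\begin{equation}\label{eq:height}
h(t,\tilde y)=R(x+t,\tilde y,q)^2-\bigl(L_2t^2+L_3t^3+L_4t^4+O(t^5)\bigr),
\end{equation}
the $L_j$ being evaluated at $p$.

\subsection{The three equations}

The plane $T_pM$ is spanned by $\ee_1=(1,m,f_x+mf_y)$ and $\ee_2=(0,1,f_y)$, for any $m\in\RR$. A circle tangent to $\ee_2$ has only 2-point contact with $M$, since $f_{yy}\ne0$. Every other circle through $p$ in $T_pM$ consists, for a unique $(m,k)\in\RR^2$, of the points $p+t\ee_1+s\ee_2$ with $|\ee_1|^2s=k\,|t\ee_1+s\ee_2|^2$. Near $p$ this reads
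\begin{equation}\label{eq:circle}
s=s(t)=kt^2+\lambda k^2t^3+O(t^4),\qquad \lambda=2\langle\ee_1,\ee_2\rangle/|\ee_1|^2.
\end{equation}
The \emph{contact function} of the circle is $h(t,y+mt+s(t))$. The circle has $n$-point contact with $M$ when this function has a zero of order $n$ at $t=0$.

Let $R_{ij}$ be the Taylor coefficient of $t^is^j$ in $R(x+t,y+mt+s,q)$. It is a smooth function of $(p,m)$, and $R_{00}=0$, $R_{01}=U>0$. Along the circle, $R=ut+wt^2+vt^3+O(t^4)$, where
\begin{equation}\label{eq:uwv}
u=U(m-Y_x),\qquad w=Uk+R_{20},\qquad v=U\lambda k^2+R_{11}k+R_{30}.
\end{equation}
So we may use $(u,w)$ in place of $(m,k)$ to specify the circle. Then \emph{$v$ is a polynomial of degree at most two in $w$, with coefficients smooth in $(p,u)$.}

Substituting in \eqref{eq:height}, we see that the circle has at least 5-point contact if and only if
\begin{equation}\label{eq:three}
u^2=L_2,\qquad 2uw=L_3,\qquad w^2+2uv=L_4.
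\end{equation}
The first equation says that the direction is asymptotic, and the first two express at least 4-point contact. Together the three imply
\begin{equation}\label{eq:Q}
Q=8u^3v,\qquad\mbox{where } Q:=4L_2L_4-L_3^2.
\end{equation}
Note that $Q$ is a function on $M$ which does not involve the circle.

\begin{lemma}\label{lem:key}
Suppose that $O$ is parabolic, that is $L_2(O)=0$.

\noindent
$(a)$ If $L_3(O)\ne0$ or $L_4(O)<0$, then $W$ misses a neighbourhood of $O$.

\noindent
$(b)$ If $L_3(O)=0$ and $L_4(O)=\omega^2$ with $\omega>0$, then near $O$
\[
W=V^1\cup V^2,\qquad V^i=\{L_2=u_i^2\},\qquad u_i=\frac{L_3}{2w_i},
\]
where $w_1,w_2$ are smooth functions on $M$ with $w_1(O)=\omega$, $w_2(O)=-\omega$. The circle belonging to a point of $V^i$ is $(u,w)=(u_i,w_i)$.
\end{lemma}

\begin{proof}
The first equation of \eqref{eq:three} forces $u\to0$ as $p\to O$. The third is a quadratic equation for $w$, with coefficients smooth in $(p,u)$, which at $(O,0)$ reduces to $w^2=L_4(O)$. Near $(O,0)$ its roots are therefore bounded, and they are not real if $L_4(O)<0$. Since $uw\to0$, the second equation fails near $O$ if $L_3(O)\neq0$. This proves $(a)$.

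In case $(b)$ the roots are two smooth functions $w(p,u)$ with $w(O,0)=\pm\omega$. For each of them, $2uw(p,u)-L_3(p)$ vanishes at $(O,0)$ and has $u$-derivative $\pm2\omega\ne0$ there. So the second equation has a unique small solution $u=u_i(p)$, which is smooth. Let $w_i(p)$ be the corresponding root. Only the first equation remains, and it defines $V^i$.
\end{proof}

\section{The vertex curve in the hyperbolic domain}\label{s:hyp}

\noindent
\textbf{\small Left and right.}
Let $\nn$ be a unit normal to $M$. A unit asymptotic vector $\ee$ is \emph{right} or \emph{left} according as $\II(\ee,\nn\times\ee)$ is positive or negative. This number is the torsion of the asymptotic curve wherever that is defined, so the convention is that of~\cite{Uribe,GRU}. For the direction $\ee_1$ and the upward normal, it has the sign of $\II(\ee_1,\ee_2)$, hence of $f_{xy}+mf_{yy}=f_{yy}(m-Y_x)$. Therefore
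\begin{equation}\label{eq:lr}
\mbox{right}\iff u>0,\qquad\qquad \mbox{left}\iff u<0.
\end{equation}
The right and left vertex curves $V_r$, $V_\ell$ are distinguished by the direction of the 5-point contact circle.

\begin{prop}[{\cite[Proposition 3.1]{GRU}}]\label{prop:smooth}
On a generic surface, $V_r$ and $V_\ell$ are nonsingular curves in the hyperbolic domain.
\end{prop}

\begin{proof}
At a hyperbolic point the first two equations of \eqref{eq:three} determine one right and one left circle: $u=\pm\sqrt{L_2}$, $w=L_3/(2u)$. These circles depend smoothly on the 3-jet of $f$ at the point. The equation of $V_r$ (or $V_\ell$) is the vanishing of the coefficient of $t^4$ in the corresponding contact function. That coefficient is a smooth function of the 4-jet, equal to $f_{xxxx}/24$ plus terms not involving $f_{xxxx}$ (compare~\cite[\S3]{DG}). Its zero set is thus a smooth hypersurface in the open set of hyperbolic 4-jets of immersions.

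By Thom's transversality theorem~\cite[Ch.\,II, \S4]{GG}, the immersions whose 4-jet extension is transverse to a given submanifold of the jet space form a residual set. For an immersion transverse to our two hypersurfaces, $V_r$ and $V_\ell$ are nonsingular curves.
\end{proof}

\section{The vertex curve at a cusp of Gauss}\label{s:cog}

\noindent
\textbf{\small Monge form.}
At a parabolic point with $\II\ne0$, an orientation-preserving similarity brings $M$ to the form
\begin{equation}\label{eq:monge}
f=y^2+b_0x^3-\sigma x^2y+b_2xy^2+b_3y^3+c_0x^4+c_1x^3y+\ldots+d_0x^5+\ldots,
\end{equation}
with $\sigma\ge0$. Put $\eta=c_1+\sigma b_2$. For $y=O(x^2)$ we have
\begin{equation}\label{eq:q}
q=f_y=2(1+b_2x)y-\sigma x^2+c_1x^3+O(x^4).
\end{equation}
Solving $q=0$ and substituting in $L(x,0)=-f(x,Y(x,0))$ gives
\begin{equation}\label{eq:YL}
\begin{aligned}
Y(x,0)&=\tfrac12\sigma x^2-\tfrac12\eta x^3+O(x^4),\\
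L(x,0)&=-b_0x^3+\bigl(\tfrac14\sigma^2-c_0\bigr)x^4+O(x^5).
\end{aligned}
\end{equation}
At $O$ we also have $dq=2\,dy$ and, by \eqref{eq:L}, $\partial L_2/\partial q=\frac12Y_{xx}=\frac12\sigma$. Hence, at $O$,
\begin{equation}\label{eq:atO}
dL_2=-3b_0\,dx+\sigma\,dy,\qquad L_3=-b_0,\qquad L_4=\tfrac14\sigma^2-c_0.
\end{equation}

\noindent
\textbf{\small Cusp of Gauss.}
A parabolic point with $dK\ne0$ (which implies $\II\neq0$) is a \emph{cusp of Gauss} if its asymptotic line, here the $x$-axis, is tangent to $P$. By \eqref{eq:atO} this means $b_0=0$, $\sigma>0$. We then write $c_0=\frac14\sigma^2\rho$, and call the cusp \emph{hyperbolic} if $\rho<1$ and \emph{elliptic} if $\rho>1$. The $y$-axis points into the hyperbolic region, so these are the naturally oriented coordinates of~\cite{Uribe,GRU}. On a generic surface $dK\ne0$ along $P$ and $\rho\ne1$ at every cusp of Gauss~\cite{BGM}, so the next theorem covers all its parabolic points.

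\begin{theorem}[{\cite[\S4.1, Propositions 4.5 and 4.7]{GRU}}]\label{thm:main}
Let $g$ be a parabolic point of a smooth surface at which $dK\ne0$, and use the Monge form \eqref{eq:monge} at $g$.

\smallskip\noindent
$(a)$ If $g$ is not a cusp of Gauss, or is an elliptic one, then the V-curve misses a neighbourhood of $g$.

\smallskip\noindent
$(b)$ If $g$ is a hyperbolic cusp of Gauss, then near $g$ the V-curve is the union of two smooth curves $V^1,V^2$, tangent to $P$ at $g$ and given by
\[
y=y_i(x)=\tfrac12\sigma\rho\,x^2+O(x^3).
\]
The curve $V^1$ is right for $x>0$ and left for $x<0$. For $V^2$ the sides are exchanged.

\smallskip\noindent
$(c)$ In case $(b)$,
\[
y_1-y_2=8\sqrt{1-\rho}\;(c_1+\sigma b_2)\,x^3+O(x^4).
\]
Thus $V^1$ and $V^2$ have at least 3-point contact, and exactly 3-point contact if and only if $c_1+\sigma b_2\ne0$.
\end{theorem}

\begin{proof}
$(a)$ This is Lemma~\ref{lem:key}$(a)$ combined with \eqref{eq:atO}.

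\smallskip\noindent
$(b)$ Lemma~\ref{lem:key}$(b)$ applies with $\omega=\frac12\sigma\sqrt{1-\rho}$. As $u_i(g)=0$, the functions $L_2-u_i^2$ and $L_2$ have the same differential $\sigma\,dy$ at $g$. So $V^i$ is smooth and tangent to $P$.

Along any curve $y=O(x^2)$, equations \eqref{eq:q} and \eqref{eq:YL} give
\begin{equation}\label{eq:along}
\begin{aligned}
L_3&=4\omega^2x+O(x^2),\\
L_2&=\tfrac12\sigma q+6\omega^2x^2+O(x^3)=\sigma y-\tfrac12\sigma^2(3\rho-2)x^2+O(x^3).
\end{aligned}
\end{equation}
Along $V^1$ and $V^2$ we therefore have, respectively,
\begin{equation}\label{eq:ui}
u_1=2\omega x+O(x^2),\qquad u_2=-2\omega x+O(x^2).
\end{equation}
On both curves $L_2=u_i^2=\sigma^2(1-\rho)x^2+O(x^3)$, and \eqref{eq:along} gives the stated 2-jet. Moreover $L_2>0$ on them for $x\ne0$, so all of $V^1\cup V^2$ belongs to the V-curve. Left and right follow from \eqref{eq:lr} and \eqref{eq:ui}.

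\smallskip\noindent
$(c)$ Let $v_i$ be the value of $v$ for the circle $(u_i,w_i)$; it is a smooth function on $M$. At $g$ both circles have $m=\lambda=0$, so they are of the form $y=kt^2+O(t^4)$. Along such a circle $U^2=1+b_2t+O(t^2)$, and by \eqref{eq:YL}
\[
R=(y-Y)\,U=\bigl((k-\tfrac12\sigma)t^2+\tfrac12\eta t^3\bigr)\bigl(1+\tfrac12b_2t\bigr)+O(t^4).
\]
That is,
\begin{equation}\label{eq:atg}
w=k-\tfrac12\sigma,\qquad v=\tfrac12(\eta+b_2w)\qquad\mbox{when } p=g,\ u=0.
\end{equation}
Since $w_1+w_2=0$ at $g$, we get $v_1+v_2=\eta$ there.

Now apply \eqref{eq:Q} at the points $(x,y_1(x))$ and $(x,y_2(x))$ and subtract. At $g$ we have $dQ=4L_4\,dL_2=4\omega^2\sigma\,dy$. The mean value theorem and \eqref{eq:ui} give
\[
\bigl(4\omega^2\sigma+O(x)\bigr)(y_1-y_2)=8u_1^3v_1-8u_2^3v_2=64\,\omega^3\eta\,x^3+O(x^4).
\]
As $16\omega/\sigma=8\sqrt{1-\rho}$, this is the required formula.
\end{proof}

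\begin{rem}
The curve $q=0$ is the contour generator of $M$ viewed along the $y$-axis. By \eqref{eq:YL}, the contact of $V^1$ with $V^2$ exceeds 3-point precisely when the orthogonal projection of this curve to $T_gM$ has stationary curvature at $g$.
\end{rem}

\section{Interactions with other curves at a cusp of Gauss}\label{s:inter}

In this section $g$ is a hyperbolic cusp of Gauss. By \eqref{eq:atg}, the circles of $V^1$ and $V^2$ at $g$ have
\[
k_1=\tfrac12\sigma+\omega,\quad k_2=\tfrac12\sigma-\omega;\qquad\mbox{thus } k_1>0,\quad k_1k_2=\tfrac14\sigma^2\rho.
\]

\subsection{The seven configurations}

The \emph{flecnodal curve} $F$ consists of the points at which a line has at least 4-point contact with $M$. Let $T_-,T_+$ be the branches of $M\cap T_gM$, and let $C$ be the line of curvature tangent to the asymptotic line at $g$. Like $P$ and $V^i$, each of these curves has the form $y=\frac12cx^2+O(x^3)$, as we shall see. Their \emph{configuration} is described by the order of the curvatures $c$, the asymptotic line having curvature $0$. As in~\cite{GRU}, the change of sign of $c_P$ at $\rho=\frac23$ is not counted as a change of configuration.

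\begin{theorem}[{\cite[Theorem 5.1]{GRU}}]\label{thm:seven}
The curvatures are
\[
\begin{gathered}
c_P=\sigma(3\rho-2),\qquad c_V=\sigma\rho,\qquad c_F=\sigma\rho(2\rho-1),\\
c_{T_\pm}=\sigma\bigl(1\pm\sqrt{1-\rho}\bigr),\qquad c_C=\sigma.
\end{gathered}
\]
Apart from six exceptional values of $\rho$, there are seven configurations:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
\rho\in(-\infty,-\frac{\sqrt3}2):& c_P<c_V<c_{T_-}<0<\sigma<c_{T_+}<c_F;\\
\rho\in(-\frac{\sqrt3}2,-\frac12):& c_P<c_V<c_{T_-}<0<\sigma<c_F<c_{T_+};\\
\rho\in(-\frac12,0):& c_P<c_V<c_{T_-}<0<c_F<\sigma<c_{T_+};\\
\rho\in(0,\frac12):& c_P<c_F<0<c_{T_-}<c_V<\sigma<c_{T_+};\\
\rho\in(\frac12,\frac{\sqrt3}2):& \max(0,c_P)<c_F<c_{T_-}<c_V<\sigma<c_{T_+};\\
\rho\in(\frac{\sqrt3}2,\frac89):& 0<c_P<c_{T_-}<c_F<c_V<\sigma<c_{T_+};\\
\rho\in(\frac89,1):& 0<c_{T_-}<c_P<c_F<c_V<\sigma<c_{T_+}.
\end{array}
\]
In every case $F$ is right for $x<0$ and left for $x>0$.
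\end{theorem}

The assertions about $P$ and $F$ alone are already in~\cite{Uribe}.

\begin{proof}
We know $c_V$, and $c_P$ comes from putting $L_2=0$ in \eqref{eq:along}.

The curve $F$ is given by the first two equations of \eqref{eq:three} with $k=0$. Then $w$ is a smooth function of $(p,u)$, equal to $-\frac12\sigma$ at $(g,0)$ by \eqref{eq:atg}. As in Lemma~\ref{lem:key}, the second equation determines a smooth function $u_F$ vanishing at $g$, and $F=\{L_2=u_F^2\}$ is smooth and tangent to $P$. Along it $u_F=L_3/(2w)=-\sigma(1-\rho)x+O(x^2)$. This locates the left and right halves, and \eqref{eq:along} gives $c_F=\sigma(3\rho-2)+2\sigma(1-\rho)^2=\sigma\rho(2\rho-1)$.

By \eqref{eq:square}, the tangent section is $R(x,y,0)^2=L(x,0)=\omega^2x^4+O(x^5)$. Its branches are $y=k_ix^2+O(x^3)$, which gives $c_{T_\pm}$.

Up to terms of second order, the shape operator is the Hessian matrix of $f$. For $y=O(x^2)$ this has entries $f_{xx}=O(x^2)$, $f_{xy}=-2\sigma x+O(x^2)$ and $f_{yy}=2+O(x)$. So $C$ has slope $\sigma x+O(x^2)$, and $c_C=\sigma$.

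To compare these numbers put $\delta=\sqrt{1-\rho}$. The increasing map $c\mapsto(c-\sigma)/(\sigma\delta)$ sends $c_P,\,c_V,\,c_F,\,c_{T_\pm},\,c_C$ to $-3\delta,\ -\delta,\ 2\delta^3-3\delta,\ \pm1,\ 0$. Hence $c_P<c_V<\sigma<c_{T_+}$, $c_P<c_F$ and $c_{T_-}<\sigma$ always hold. The remaining comparisons are
\[
\begin{aligned}
c_{T_+}<c_F&\iff(\delta+1)(2\delta^2-2\delta-1)>0\iff\rho<-\tfrac{\sqrt3}2,\\
\sigma<c_F&\iff2\delta^2>3\iff\rho<-\tfrac12,\\
c_V<c_F&\iff c_V<c_{T_-}\iff\delta>1\iff\rho<0,\\
c_F<c_{T_-}&\iff(\delta-1)(2\delta^2+2\delta-1)<0\iff0<\rho<\tfrac{\sqrt3}2,\\
c_P<c_{T_-}&\iff3\delta>1\iff\rho<\tfrac89.
\end{aligned}
\]
The signs of the curvatures are evident from their formulas.
\end{proof}

\subsection{Maxima, minima and the twelve types}

A hyperbolic point of the V-curve is called a \emph{maximum} or a \emph{minimum} when the absolute radius of curvature of the corresponding branch of $M\cap T_pM$ has a maximum or a minimum at $p$. Put
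\[
G_i=-(b_2k_i^2+c_1k_i+d_0),\qquad\mbox{so that}\quad G_1-G_2=-2\omega\eta.
\]

\begin{prop}\label{prop:maxmin}
Suppose $k_iG_i\ne0$. Near $g$, the right half of $V^i$ consists of maxima if $k_iG_i>0$ and of minima if $k_iG_i<0$. The left half has the opposite type. Here $k_1G_1$ has the sign of $G_1$, and $k_2G_2$ has the sign of $\rho\,G_2$.
\end{prop}

\begin{proof}
At $p\in V^i$ write the contact function as $-Gt^5+O(t^6)$. The numbers $k$ and $G$ vary continuously along $V^i$. At $g$ they equal $k_i$ and $G_i$, as one sees by putting $y=k_ix^2+O(x^4)$ in \eqref{eq:monge}.

Let $p\ne g$. The branch of $M\cap T_pM$ tangent to the circle is obtained by replacing $s(t)$ in \eqref{eq:circle} with $s(t)+\varepsilon(t)$, where $\varepsilon=O(t^2)$. Between the two curves, \eqref{eq:height} gives $\partial h/\partial\tilde y=2RR_y=2Uu\,t+O(t^2)$. By the mean value theorem,
\[
\varepsilon(t)=\frac{G}{2Uu}\,t^4+O(t^5).
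\]
So the signed curvature of the branch is that of the circle, plus a positive multiple of $uG\,t^2$, plus $O(t^3)$. The curvature of the circle has the sign of $k$. Hence $p$ is a maximum if $kuG>0$ and a minimum if $kuG<0$. Now use \eqref{eq:lr}.
\end{proof}

\begin{rem}
In~\cite[Proposition 5.2]{GRU} the conditions $G_1>0$ and $\rho\,G_2>0$ are stated for the whole of $V^1$ and $V^2$ near $g$. They hold on the right halves and must be reversed on the left halves. Symmetry confirms that a distinction is needed: the reflection $x\mapsto-x$ preserves $\rho$, the labels $V^1,V^2$, and maxima and minima, but changes the signs of $G_1$ and $G_2$. The number of types is not affected.
\end{rem}

The \emph{type} of $g$ records the order of $F,V^1,V^2$ in the $y$-direction on each side of $g$, their left and right halves, and which halves of $V^1,V^2$ are maxima or minima. We call $g$ \emph{generic} if $\rho\,G_1G_2(G_1-G_2)\ne0$.

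\begin{theorem}[{\cite[Theorem 5.4]{GRU}}]
Generic hyperbolic cusps of Gauss fall into exactly twelve types, corresponding to the sign of $\rho$ and the order of the three numbers $0,G_1,G_2$.
\end{theorem}

\begin{proof}
The left and right halves are the same in all cases. By Theorem~\ref{thm:seven}, $F$ lies above the V-curve if $\rho<0$ and below it if $\rho>0$. By Theorem~\ref{thm:main}$(c)$, $V^1$ and $V^2$ cross at $g$, and $V^1$ is above $V^2$ for $x>0$ if and only if $G_1<G_2$. By Proposition~\ref{prop:maxmin}, the maxima and minima correspond to the signs of $G_1$ and $\rho\,G_2$. So the type determines, and is determined by, the sign of $\rho$ and the order of $0,G_1,G_2$. Since $k_1\ne k_2$, any values of $G_1,G_2$ can be obtained by choosing $c_1,d_0$. All $2\times6$ cases therefore occur.
\end{proof}

\section{The Morse transition on the V-curve}\label{s:morse}

Let $M_\tau$ be a smooth family of surfaces, with $M_0$ in the form \eqref{eq:monge}. We assume an \emph{$A_3$ Morse transition}: on $M_0$ the function $K$ has a nondegenerate critical point at $O$, so that $b_0=\sigma=0$, and $c_0\ne0$. If $c_0>0$ then $W$ is empty near $O$, by Lemma~\ref{lem:key}$(a)$. Suppose then that $c_0=-\omega^2<0$, so that $W=V^1\cup V^2$. As in~\cite{GRU}, an isolated point of $W$ is here regarded as part of the V-curve. Items $(a)$ and $(b)$ below are~\cite[Theorem 6.1]{GRU}; the behaviour in $(c)$ is illustrated there by examples.

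\begin{theorem}
$(a)$ If $O$ is an isolated point of $P$ on $M_0$, it is an isolated point of $V^1$ and of $V^2$.

\noindent
$(b)$ If $P$ has two transverse smooth branches at $O$, then so have $V^1$ and $V^2$. These two curves have the same pair of tangent lines, and neither line is tangent to $P$.

\noindent
$(c)$ For small $\tau$, each of $P,V^1,V^2$ on $M_\tau$ has equation $X_1^2\pm X_2^2+\gamma(\tau)=0$ in its own local coordinates, which depend smoothly on $\tau$. The sign and the function $\gamma$ are the same for all three, so they undergo the same transition at the same moment.
\end{theorem}

\begin{proof}
At $O$ we have $\partial^2L_2/\partial x^2=12L_4=12\omega^2$. Completing the square, the quadratic part of $L_2$ is
\[
6\omega^2\xi^2+\mu q^2,\qquad \xi=x+\mbox{const}\cdot q,\quad\mu\ne0.
\]
Then $L_3=\frac13\,\partial L_2/\partial x$ has linear part $4\omega^2\xi$, and $u_i=L_3/(2w_i)$ has linear part $\pm2\omega\xi$. For both values of $i$, the quadratic part of $L_2-u_i^2$ is therefore
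\[
2\omega^2\xi^2+\mu q^2.
\]
The two displayed forms have the same signature and no common null line. The Morse lemma gives $(a)$ and $(b)$.

For $(c)$, note that \S\ref{s:contact} holds unchanged with $\tau$ as an extra parameter. At the critical point of $L_2$ on $M_\tau$ we have $L_3=0$, hence $u_i=0$. So $L_2$ and $L_2-u_i^2$ have the same critical point and the same critical value $\gamma(\tau)$. The Morse lemma with parameters completes the proof.
\end{proof}

\section{Further remarks}

Lemma~\ref{lem:key} accounts for all solutions of \eqref{eq:three} near a parabolic point with $\II\ne0$. In particular it excludes extra branches on which the radius of the circle tends to zero, which a Jacobian calculation at fixed circles would not detect. Such branches are found in~\cite[\S6.2]{GRU} at flat umbilics, where $\II=0$ and the square cannot be completed. We have not treated that case, the remaining transitions explored in~\cite[\S6]{GRU}, or the statements in~\cite[\S3]{GRU} about bi-vertices and biflecnodes and their parity.

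\end{document}
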